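# Clusters and voids of diffusing particles in turbulent flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady state of diffusing particles carried by a compressible short-correlated random flow. We prove that all moments of the concentration, positive and negative, saturate. In a chaotic flow the positive moments are bounded independently of the Reynolds number. For a given flow in $d$ dimensions, the distribution has a stretched exponential tail with exponent $2/(d+2)$ at large concentration. At small concentration it decays faster than the power law predicted earlier, and lognormally for $d\ge3$. We find how both tails depend on the diffusivity.

## I. INTRODUCTION

Droplets in a cloud form dense clusters separated by almost empty regions. We ask how dense the clusters and how empty the voids can become. Weakly inertial particles follow a compressible velocity field $v$ [1], and their concentration obeys
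$$\partial_t n+\nabla\cdot(vn)=\kappa\Delta n,\qquad n|_{t=0}=1. \tag{1.1}$$

Balkovsky, Falkovich and Fouxon [2] showed that the moments of $n$ first grow exponentially. For the Kraichnan velocity they found that the second moment saturates at $\langle n^2\rangle\simeq(r_{\rm v}/r_{\rm d})^{\epsilon_0}$, whatever the Reynolds number. Here $r_{\rm v}$ and $r_{\rm d}$ are the viscous and diffusive scales, and $\epsilon_0$ measures compressibility. For the other moments they made three predictions on qualitative grounds. The saturation level should not depend on the Reynolds number. The exponent of $r_{\rm v}/r_{\rm d}$ should become linear in the order. Sufficiently negative moments should grow forever, leaving a power law in the distribution near $n=0$. We prove the first two predictions in the form of uniform bounds, disprove the third, and determine both tails of the distribution.

Much of the later work concerns $\kappa=0$. Bec, Gawędzki and Horvai [3] obtained the exponents of the coarse-grained mass in a bounded planar domain by scaling arguments. Fouxon [4] treated weak compressibility, and Wilkinson et al. [5] proposed a mechanism for power laws at low density. The volume martingale and its second moment go back to Refs. [6,7]. For fixed $\kappa>0$, Dunlap and Gu [8] constructed the steady state and proved that it is positive and square integrable. Further moment estimates at fixed $\kappa$ are used in Ref. [9]. The distribution is known in a solvable one-dimensional lattice model [10]. To our knowledge, its tails for Eq. (1.1) have not been found before.

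We use the model of Sec. III of Ref. [2] in $\mathbb R^d$, $d\ge2$. The velocity is Gaussian with zero mean and
$$\langle v_i(t,r)v_j(0,0)\rangle=\delta(t)\int e^{iq\cdot r}\,\mathsf E_{ij}(q)\,dq=\delta(t)\,[V_0\delta_{ij}-\mathcal K_{ij}(r)], \tag{1.2}$$
where $\mathsf E_{ij}=E_s(|q|)(\delta_{ij}-\hat q_i\hat q_j)+E_p(|q|)\hat q_i\hat q_j$. The spectra $E_s,E_p\ge0$ are continuous on $[0,\infty)$ and decrease faster than any power. Define the radial functions $u$, $\epsilon$ and $\sigma_r$ by
$$\mathcal K_{ij}r_j=r^2u\,r_i,\qquad \nabla_j\mathcal K_{ij}=\epsilon u\,r_i,\qquad \sigma_r^2=\int_{|q|\le1/r}q^2E_p\,dq .$$
We choose units with $r_{\rm v}=1$ and $u(0)=1$, and assume $\sigma_1>0$, so that the flow is compressible. We put $r_{\rm d}^2=2\kappa\in(0,1]$, call ${\rm Sc}=r_{\rm d}^{-2}$ the Schmidt number, and write $\epsilon_0=\epsilon(0)$. At small distances
$$\mathcal K_{ij}=r_ir_j+\frac{d+1-\epsilon_0}{d-1}\,(r^2\delta_{ij}-r_ir_j)+O(r^4). \tag{1.3}$$
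Thus $\epsilon_0\le d+1$, and the divergence has variance $\sigma^2=\int q^2E_p\,dq=d\epsilon_0$. The inequality $1-\cos x\le x^2/2$ gives $u\le1$ and ${\rm tr}\,\mathcal K\le(d+2)r^2$ at all distances. The flow is chaotic, that is, its top Lyapunov exponent is positive, exactly when $\epsilon_0<d$ [2,6].

As in Ref. [2], compressibility weakens with scale. We assume throughout that, for some $A$ and $0<a<d$,
$$|\epsilon(r)-\epsilon_0|\le Ar\quad(r\le1),\qquad |\epsilon(r)|\le Ar^{-a}\quad(r\ge1). \tag{1.4}$$
Kolmogorov scaling corresponds to $a=4/3$. The integral scale does not enter (1.4).

Let $n$ now denote the steady-state concentration at a point. Our first result is that, if $\epsilon_0\le d-1/A$, then for all real $\alpha\ge2$
$$\langle n^\alpha\rangle\le\big(C\alpha^{d/2+2d/a}\big)^\alpha\,r_{\rm d}^{-\epsilon_0-d(\alpha-2)},\qquad C=C(d,a,A). \tag{1.5}$$
The bound is independent of the Reynolds number, and at $\alpha=2$ it is the estimate of Ref. [2]. For $d=2$ and $1\le\epsilon_0<2$, the power of $r_{\rm d}$ is the one suggested by the exponents of Ref. [3] at every $\alpha\ge2$.

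In the other two results the flow is fixed. The positive constants $c,C$ may depend on it, but not on $\kappa$ unless we say so. If $\epsilon_0<d$ and $E_p(0)>0$, then for $\alpha\ge3$ and $y\ge1$
$$\big(c\alpha^{1+d/2}\big)^\alpha r_{\rm d}^{\,C-d\alpha}\le\langle n^\alpha\rangle\le\big(C\alpha^{1+d/2}\big)^\alpha r_{\rm d}^{-\epsilon_0-d(\alpha-2)}, \tag{1.6}$$
$$r_{\rm d}^{\,C}\exp\big(-Cy^{2/(d+2)}\big)\le P\big(n>y\,r_{\rm d}^{-d}\big)\le C\exp\big(-cy^{2/(d+2)}\big). \tag{1.7}$$
For $\epsilon_0\ge d$ these bounds hold with constants depending on $\kappa$. The upper bounds do not need $E_p(0)>0$, and without it the lower bound in (1.6) loses only a factor $(\ln\alpha)^{-\alpha}$. In every case $-\ln P(n>y)=y^{2/(d+2)+o(1)}$ as $y\to\infty$.

The last result holds at any compressibility. For $d\ge3$ and $x\ge{\rm Sc}$,
$$\exp(-Cx^2/{\rm Sc})\le P(n<e^{-x})\le\exp({\rm Sc}-cx^2/{\rm Sc}). \tag{1.8}$$
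For $d=2$ the same is true with $x^2/\ln(2x)$ in place of $x^2$ on the right. In particular, all negative moments are finite.

Section II describes the evolution backwards in time. Section III treats positive moments and clusters, and Sec. IV treats negative moments and voids.

## II. BACKWARD EVOLUTION

### A. Mass as a martingale

Write $v\,dt=dW$ and understand (1.1) in the Stratonovich sense. The stochastic equations below are in Itô form. Fix the moment of observation and let $t$ run backwards from it. The reversed noise has the same law and is again called $W$.

Let $n_t$ be the concentration at the origin that develops from the uniform state during a time $t$. The theory of stochastic flows [11, Chaps. 4 and 6] represents it as an average of the Jacobian over the molecular Brownian motion $B$:
$$n_t=\langle\mathcal J_t\rangle_B,\qquad dX=-dW(X)+\sqrt{2\kappa}\,dB,\qquad d\mathcal J=-\mathcal J\,{\rm div}\,dW(X), \tag{2.1}$$
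with $X_0=0$ and $\mathcal J_0=1$. Hence $n_t$ is a positive martingale, and $n$ is its limit. The martingale is bounded in mean square by Sec. II B. By the Jensen and Fatou inequalities, $\langle n_t^\alpha\rangle$ increases to $\langle n^\alpha\rangle$ for $\alpha\ge1$ and for $\alpha\le0$. Upper bounds on these steady moments therefore hold at all times.

Similarly, the mass weighted with a Schwartz function $g_0\ge0$ equals $Z_t=\int g_t$, where
$$dg=(\kappa+V_0/2)\Delta g\,dt+\nabla g\cdot dW. \tag{2.2}$$
The function $g_t$ is the $B$-average of $g_0$ composed with a smooth flow. It remains a nonnegative Schwartz function, its maximum does not increase, and its evolution starts afresh at any stopping time. The mass $Z_t$ is a continuous martingale. Let $G_\vartheta$ be the centered Gaussian density with variance $\vartheta$ in each direction. For $g_0=G_\eta$ we have $Z_t\to n_t$ as $\eta\to0$.

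For a function $\Phi$ with $\Phi(0)=0$, Itô's formula gives
$$d\int\Phi(g)=-\kappa\int\Phi''(g)|\nabla g|^2\,dt-\int\Phi(g)\,{\rm div}\,dW, \tag{2.3}$$
since the terms with $V_0$ cancel. We write $[M]$ for the quadratic variation of a martingale $M$, and call $d[M]/dt$ its rate. By the triangle inequality and by Parseval's identity, the rate of the last term in (2.3) is at most
$$\min\Big\{\sigma^2\Big(\int|\Phi(g)|\Big)^2,\ \Sigma\int|\nabla\Phi(g)|^2\Big\},\qquad\Sigma=(2\pi)^d\sup E_p. \tag{2.4}$$
For a random variable we write $\|F\|_\alpha=\langle|F|^\alpha\rangle^{1/\alpha}$.

### B. The two-point function

The pair correlation function satisfies $\partial_tf_t=\nabla_i\nabla_j(\mathcal K_{ij}f_t)+2\kappa\Delta f_t$ with $f_0=1$. The solution with zero flux was found in Ref. [2]:
$$f(r)=\exp\int_r^\infty\frac{\epsilon(\rho)\,\rho\,u(\rho)\,d\rho}{\rho^2u(\rho)+r_{\rm d}^2}.$$
From (1.4) and $u\le1$ we get, with $C=C(d,a,A)$,
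$$f\le C(r+r_{\rm d})^{-\epsilon_0}\quad(r\le1),\qquad|f-1|\le Cr^{-a}\quad(r\ge1). \tag{2.5}$$

The function $\varphi=f_t/f-1$ obeys $f\partial_t\varphi=\nabla\cdot[f(\mathcal K+2\kappa)\nabla\varphi]$. This equation is uniformly parabolic, and its initial datum vanishes at infinity. Nash's bound $O(t^{-d/2})$ on the heat kernel [12] then gives $\varphi\to0$ uniformly. Since $\langle Z_t^2\rangle$ increases with $t$,
$$\langle Z_t^2\rangle\le\iint g_0(x)g_0(y)f(x-y)\,dx\,dy\qquad\text{for all }t. \tag{2.6}$$

### C. Short times

To bound the maximum of $g$ we use a norm with a time-dependent exponent, a method due to Gross [13] and applied to advection by Carlen and Loss [14]. We need the logarithmic Sobolev inequality [15, Theorem 8.14]: if $\int\phi^2=1$ and $\zeta>0$, then
$$\int\phi^2\ln\phi^2\le\frac{\zeta}{\pi}\int|\nabla\phi|^2-d-\frac d2\ln\zeta .$$

Let $Z_0=1$. For $0\le\tau<t$ put $\theta=\tau/t$, $p=1/(1-\theta)$ and $\phi^2=g^p/\int g^p$. Equation (2.3) yields
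$$d\ln\|g_\tau\|_{L^p}\le\Big[\int\phi^2\ln\phi^2-4\kappa t\,\theta(1-\theta)\int|\nabla\phi|^2\Big]d\theta+dN,$$
where $dN=-p^{-1}\int\phi^2\,{\rm div}\,dW$. We have dropped the negative Itô term of the logarithm. For $p<2$ one first takes $\Phi=(g+\delta)^p-\delta^p$ and lets $\delta\to0$.

Choose $\zeta=4\pi\kappa t\,\theta(1-\theta)$ and integrate, using $\int_0^1\ln[\theta(1-\theta)]\,d\theta=-2$. The result is
$$\sup g_t\le(4\pi\kappa t)^{-d/2}e^{N_t},\qquad[N]_t\le\sigma^2t. \tag{2.7}$$
The rate of $dZ/Z$ is also at most $\sigma^2$. A continuous martingale with $[N]_t\le\sigma^2t$ satisfies $\langle e^{\alpha N_t}\rangle\le e^{\alpha^2\sigma^2t/2}$. At $t=1/\alpha$, with $\alpha\ge2$, we therefore have
$$\|Z_{1/\alpha}\|_\alpha\le C,\qquad\|\sup g_{1/\alpha}\|_\alpha\le C\alpha^{d/2}r_{\rm d}^{-d},\qquad C=C(d). \tag{2.8}$$

## III. SATURATION OF POSITIVE MOMENTS

### A. From mass to concentration

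Suppose that for some $\mu\ge1$
$$\|Z_t\|_\alpha\le2Z_0+C\alpha^\mu\qquad\text{whenever }0\le g_0\le1,\ t\ge0,\ \alpha\ge2. \tag{3.1}$$
For such $g_0$ put $z=\max(Z_0,1)$, and let $t_*$ be the first time at which $Z\ge z$. Doob's inequality gives $P(t_*\le t)\le\langle Z_t^2\rangle/z^2$. Restarting at $t_*$, we find
$$\langle Z_t^\alpha\rangle\le z^{\alpha-2}\langle Z_t^2\rangle+z^{-2}\langle Z_t^2\rangle(2z+C\alpha^\mu)^\alpha .$$
Also $\langle Z_t^2\rangle\le Cr_{\rm d}^{-\epsilon_0}Z_0^2$ by (2.5) and (2.6). By linearity, any $g_0\ge0$ then satisfies
$$\langle Z_t^\alpha\rangle\le(C\alpha^\mu)^\alpha\,r_{\rm d}^{-\epsilon_0}\,Z_0^2\,(Z_0+\sup g_0)^{\alpha-2}.$$
Start from $G_\eta$ and apply this conditionally from the time $1/\alpha$ on. Average with Hölder's inequality and (2.8), then let $\eta\to0$ and $t\to\infty$. Fatou's lemma gives
$$\langle n^\alpha\rangle\le\big(C\alpha^{\mu+d/2}\big)^\alpha r_{\rm d}^{-\epsilon_0-d(\alpha-2)}. \tag{3.2}$$
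It remains to establish (3.1).

### B. Arbitrary Reynolds number

Let $\epsilon_0\le d-1/A$. In this subsection the constants in the proof of (1.5) depend only on $d,a,A$. The constraint $g\le1$ is preserved in time, so the variance bound (2.6) can be used repeatedly, as in the John–Nirenberg argument [16].

Let $M\ge1$, $0\le g\le1$ and $\int g\le M$. Use (2.5) and split the inner integral at $|x-y|=M^{1/d}$. This gives
$$\iint g(x)g(y)\,|f(x-y)-1|\,dx\,dy\le CM^{2-a/d}\equiv D^2/4 .$$
By (2.6) and Doob's inequality, from any such state the mass ever gains an amount $D$ with probability at most $1/4$.

Apply this at the successive times when $Z$ reaches $Z_0$, $Z_0+D$, $Z_0+2D$, and so on. For $M\ge\max(2Z_0,1)$ we obtain
$$P\big(\sup_tZ_t>M\big)\le4^{-\lfloor M/2D\rfloor}\le4\exp\big(-cM^{a/2d}\big).$$
Integration over $M$ gives (3.1) with $\mu=2d/a$. Together with (3.2), this proves (1.5).

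An example with an arbitrarily large integral scale $L\ge1$ is, up to normalization,
$$E_s=\frac{e^{-q^2}}{(q^2+L^{-2})^{(d+\xi)/2}},\qquad E_p=\frac{\varepsilon\,e^{-q^2}}{(q^2+L^{-2})^{(d+\xi-a)/2}},\qquad0<\xi<2. \tag{3.3}$$
For $r\ge1$, both $r^2u$ and ${\rm tr}\,\mathcal K$ are comparable to $\min(r,L)^\xi$. Writing $E_p$ as a superposition of Gaussians, one finds
$$r^2\epsilon u\propto\int_0^\infty\frac{r^2\,\tau^{(d+\xi-a)/2-1}}{(1+\tau)^{d/2+1}}\,e^{-\tau/L^2-r^2/4(1+\tau)}\,d\tau\le Cr^{\xi-a}e^{-cr/L}.$$
Taylor expansion covers $r\le1$. So (1.4) holds uniformly in $L$, and so does $\epsilon_0\le d-1/A$ when $\varepsilon$ is small.

### C. Fixed Reynolds number

For a fixed flow we show that there is $\theta>0$ with
$$\langle e^{\theta Z_t}\rangle\le e^{2\theta Z_0}\qquad\text{whenever }0\le g_0\le1. \tag{3.4}$$
Then $P(Z_t>2Z_0+x)\le e^{-\theta x}$. This gives (3.1) with $\mu=1$, and hence the upper bound in (1.6).

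If $\theta$ may depend on $\kappa$, the proof works at any compressibility. Take $\theta=\kappa/\Sigma$ and $\Phi(g)=-2\theta\ln(1-g/2)$, so that $\kappa\Phi''=\Sigma\Phi'^2/2$. By (2.3) and (2.4), $\exp\int\Phi(g_t)$ is a supermartingale. Since $\theta g\le\Phi(g)\le2\theta g$, (3.4) follows.

For $\epsilon_0<d$ we can make $\theta$ independent of $\kappa$ by using chaotic mixing in place of diffusion. We measure mixing by a negative Sobolev norm, as is done for incompressible Kraichnan flows in Ref. [17]. Fix $0<s<\min\{1,(d-\epsilon_0)/2\}$ and define the Fourier multipliers
$$h(k)=(1+\delta^2k^2)^{-s},\qquad\omega(k)=\frac{\delta^2k^2}{1+\delta^2k^2}.$$
Put $Q=(g,hg)$ and $\mathcal D=(g,\omega hg)$, where the parentheses denote the $L^2$ product. The operator $h$ is an average of convolutions with $G_\vartheta$, with weight proportional to $\vartheta^{s-1}e^{-\vartheta/2\delta^2}$. Hence $0\le hg\le1$ and $0\le Q\le Z$.

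By (2.2), the drift of $Q$ is at most $(g,(\mathcal Ah)g)$, where
$$\mathcal Ah(k)=\int k\cdot\mathsf E(q)k\,[h(k+q)-h(k)]\,dq .$$
Expand in $q$. The odd terms vanish. By (1.3), the quadratic term is
$$[(k\partial_k)^2+(d-\epsilon_0)k\partial_k]h=-2s\,\omega h\,[d-\epsilon_0+2(1-\omega)-2s\omega]\le-2s(d-\epsilon_0-2s)\,\omega h .$$
For $\delta\le1$, on the segment from $k$ to $k+q$ we have
$$|\nabla^4h|\le C\delta^4(1+q^2)^3(1+\delta^2k^2)^{-2}h(k).$$
The remainder is thus at most $C\delta^2\omega h$. We fix $\delta$ so small that the drift of $Q$ is at most $-c\mathcal D$.

The martingale part of $Z+Q$ is $\int F\cdot dW$ with $F=(1+2hg)\nabla g$. Its rate is $\int\hat F^*\mathsf E\hat F\,dq\le C\|F\|_{H^{-2}}^2$. We claim that this is at most $C\mathcal D$.

Split $g=g_1+g_2$ with $g_1=G_1*g$. Then $|g_2|\le1$, and $hg_1$ is bounded together with two derivatives. Comparing Fourier multipliers gives
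$$\|\nabla g\|_{H^{-2}}+\|\nabla g_1\|_{L^2}+\|\nabla g_2\|_{H^{-2}}+\|g_2\|_{H^{-s}}\le C\mathcal D^{1/2}.$$
This bounds the terms $\nabla g$, $(hg)\nabla g_1$ and $(hg_1)\nabla g_2$ of $F$.

To treat the remaining term $(hg_2)\nabla g_2$, take a vector field $\varphi$ with $\|\varphi\|_{H^2}\le1$. Integration by parts and symmetrization give
$$(G_\vartheta*g_2,\ \varphi\cdot\nabla g_2)=-(g_2,T_\vartheta g_2),$$
where $T_\vartheta$ has a kernel of the DiPerna–Lions type [18]:
$$T_\vartheta(x,y)=\tfrac12[\varphi(x)-\varphi(y)]\cdot\nabla G_\vartheta(x-y)+{\rm div}\,\varphi(x)\,G_\vartheta(x-y).$$
Use $|g_2|\le1$, Minkowski's inequality in $z=x-y$, and $\|\varphi-\varphi(\cdot-z)\|_{L^2}\le|z|\,\|\nabla\varphi\|_{L^2}$. They give
$$\|T_\vartheta g_2\|_{L^2}\le C,\qquad\|\nabla T_\vartheta g_2\|_{L^2}\le C(1+\vartheta^{-1/2}).$$
By interpolation, $\|T_\vartheta g_2\|_{H^s}\le C(1+\vartheta^{-s/2})$. This is integrable against the weight that defines $h$. Hence $|(hg_2,\varphi\cdot\nabla g_2)|\le C\|g_2\|_{H^{-s}}$, which proves the claim.

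Thus $Z+Q$ has drift at most $-c\mathcal D$ and rate at most $C\mathcal D$. For $\theta\le2c/C$, the process $e^{\theta(Z+Q)}$ is a supermartingale. This proves (3.4) uniformly in $\kappa$.

### D. Formation of dense clusters

For lower bounds we add a deterministic field $w(t,y)$ to the velocity. If $w=\int e^{iq\cdot y}\mathsf E\zeta\,dq$, put $\|w\|_E^2=\int\zeta^*\mathsf E\zeta\,dq$, and define the action $S=\int\|w\|_E^2\,dt$. By the Cameron–Martin formula, the shifted law has density $e^{N-S/2}$, where $N$ is centered Gaussian with variance $S$. Denote the shifted average by $\langle\cdot\rangle_w$. Hölder's inequality gives
$$\langle F^p\rangle\ge e^{-S}\langle F\rangle_w^p\qquad(F\ge0,\ p\ge2). \tag{3.5}$$
We make the shift in the frame of a moving particle $X_t$. This is legitimate by Lévy's characterization: $dW(X_t+y)$ is again a Brownian field with covariance (1.2), independent of the molecular noise.

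In this subsection time runs forward from $0$ to $T$. Let $m(x)$ be the mass within a distance $\ell$ of $x$ at time $T$, and let $|B_\ell|$ be the volume of that ball. Let $X$ be a diffusing particle released at the origin. Homogeneity and Hölder's inequality give
$$\langle m(X_T)^{\alpha-1}\rangle=\langle n(T,0)\,m(0)^{\alpha-1}\rangle\le|B_\ell|^{\alpha-1}\langle n^\alpha\rangle .$$
After a shift with $w(t,0)=0$, the position $Y$ of another particle relative to $X$ has the generator
$$(\mathcal K_{ij}+r_{\rm d}^2\delta_{ij})\nabla_i\nabla_j+w\cdot\nabla,$$
and $\langle m(X_T)\rangle_w=\int P_y(|Y_T|\le\ell)\,dy$. Suppose that this probability is at least $1/2$ for all $|y|\le R/2$. Then (3.5) yields
$$\langle n^\alpha\rangle\ge e^{-S}\big[2^{-d-1}(R/\ell)^d\big]^{\alpha-1},\qquad\alpha\ge3. \tag{3.6}$$

We achieve this with a shrinking trap. Define
$$w_\rho(y)=-\frac{2d}{\sigma_\rho^2}\int_{|q|\le1/\rho}E_p\,q\sin(q\cdot y)\,dq,\qquad\|w_\rho\|_E^2=\frac{4d^2}{\sigma_\rho^2}. \tag{3.7}$$
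For $|y|\le\rho$ we have $y\cdot w_\rho\le-y^2$ and ${\rm div}\,w_\rho\le-d$. The gradient and divergence of $w_\rho$ are bounded by $2d$ everywhere.

Assume for now that, for some $\xi\ge0$ and $b>0$,
$${\rm tr}\,\mathcal K(r)\le Cr^\xi,\qquad\sigma_r^2\ge c\,r^{\xi-2-b}\qquad(1\le r\le R). \tag{3.8}$$
Let the radius decrease from $R\ge1$ to $\ell\le1$ according to $\dot\rho=-\gamma\rho$. With a large constant $\Lambda$, choose
$$\begin{aligned}
\gamma&=\Lambda\rho^{\xi-2}(R/\rho)^{b/2},& w&=\gamma w_\rho&&(\rho>1),\\
\gamma&=\Lambda\big[1+r_{\rm d}^2/(\rho\ell)\big],& w&=(\gamma+d+2)w_1&&(\rho\le1).
\end{aligned}$$
While $|Y|\le\rho$, the drift of $Y^2/\rho^2$ is at most $C\rho^{\xi-2}$ in the first stage and $2d\,r_{\rm d}^2/\rho^2$ in the second. By optional stopping, the probability of ever reaching $|Y|=\rho$ is at most
$$\frac14+C\int_1^R\frac{\rho^{\xi-3}}{\gamma}\,d\rho+2d\int_\ell^1\frac{r_{\rm d}^2}{\gamma\rho^3}\,d\rho\le\frac14+\frac C\Lambda\le\frac12 .$$
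The action is
$$S\le C\int_1^R\gamma\rho^{1-\xi+b}\,d\rho+C\int_\ell^1\gamma\,\frac{d\rho}\rho\le C\Big(R^b+\ln\frac1\ell+\frac{r_{\rm d}^2}{\ell^2}\Big).$$
Taking $R=\alpha^{1/b}$ and $\ell=r_{\rm d}/\sqrt\alpha$ in (3.6), we arrive at
$$\langle n^\alpha\rangle\ge\big(c\alpha^{d/2+d/b}\big)^\alpha r_{\rm d}^{\,C-d\alpha}. \tag{3.9}$$

For a fixed flow with $E_p(0)>0$, condition (3.8) holds for all $R$ with $\xi=0$ and $b=d$. This completes the proof of (1.6). The event that realizes the bound collects a mass of order $\alpha$ and squeezes it into a ball of radius $r_{\rm d}/\sqrt\alpha$.

For the family (3.3), condition (3.8) holds with $b=a$ for $R\le L$, uniformly in $L$. At fixed $\kappa$, the quantity $\sup_L\|n\|_\alpha$ therefore grows at least as $\alpha^{d/2+d/a}$. So the power of $\alpha$ in a bound uniform in the Reynolds number must exceed the one in (1.6).

If $E_p(0)=0$, we replace the first stage by a moving wall. Fields that contract a sphere were used by Baxendale and Dimitroff [19]. Take a smooth radial function $0\le\tilde E\le E_p$ that is not identically zero and is supported in an annulus. Put
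$$\tilde C_{ij}(x)=\int e^{iq\cdot x}\tilde E\,\hat q_i\hat q_j\,dq,\qquad U_\rho(y)=\int_{|x|=\rho}\tilde C(y-x)\,\hat x\,dS(x).$$
The field $U_\rho$ is radial and vanishes at the origin. Its gradient is bounded uniformly in $\rho$, because $\tilde C$ decreases rapidly. Its flux through the sphere $|y|=\rho$ equals
$$(2\pi\rho)^d\int\tilde E\,|q|^{2-d}J_{d/2}^2(|q|\rho)\,dq,$$
and this flux bounds $\|U_\rho\|_E^2$ from above. By the asymptotics of the Bessel function, it is comparable to $\rho^{d-1}$ for $\rho\ge1/2$. Hence there are $c_1>0$ and $0<\delta\le1/4$ such that $\hat y\cdot U_\rho\ge c_1$ for $\rho-\delta\le|y|\le\rho$.

Put $p=3+2\ln R$ and $w=-\Lambda pU_\rho$. Decrease $\rho$ from $R$ to $1/2$ at the speed $c_1\Lambda p/2$. The action is at most $C\Lambda pR^d$.

Let $\chi=\max\{0,1+(|Y|-\rho)/\delta\}$. For large $\Lambda$ and $|Y|\le\rho$, the drift of $\chi^p$ is at most
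$$p^2\chi^{p-2}(C-c\Lambda\chi)\le Cp^2e^{-p},$$
since the bracket is negative for $\chi>1/e$. Initially $\chi=0$, so the particle crosses the wall with probability at most $CRpe^{-p}/\Lambda\le C/\Lambda$. The second stage is unchanged. Choosing $R^d=\alpha/\ln\alpha$ gives the lower bound in (1.6) with the extra factor $(\ln\alpha)^{-\alpha}$.

We now pass from moments to the tail. Chebyshev's inequality with $\alpha=cy^{2/(d+2)}$ gives the upper bound in (1.7) for large $y$, and the prefactor covers the other $y$. The Paley–Zygmund inequality and (1.6) give
$$P\big(n>\tfrac12\|n\|_\alpha\big)\ge\frac{\langle n^\alpha\rangle^2}{2\langle n^{2\alpha}\rangle}\ge c^\alpha r_{\rm d}^{\,C}.$$
For $\alpha=3+\ln(1/r_{\rm d})+C'y^{2/(d+2)}$ with $C'$ large, we have $\tfrac12\|n\|_\alpha\ge y\,r_{\rm d}^{-d}$. This proves the lower bound in (1.7). When $E_p(0)=0$, the factor $c^\alpha$ becomes $(c/\ln\alpha)^{2\alpha}$, and the same argument gives $-\ln P(n>y)=y^{2/(d+2)+o(1)}$.

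## IV. SATURATION OF NEGATIVE MOMENTS

The prediction of unlimited growth in Ref. [2] rests on histories in which the Green's function stays inside one viscous domain. A part of it, exponentially small in ${\rm Sc}$, always leaks out of that domain. We now show that this leakage is enough to stop the growth.

### A. Filling of voids by diffusion

Put $T={\rm Sc}=1/(2\kappa)$, and take $t\ge2T$, $x\ge1$ and $g_0=G_\eta$. Define $z$ and $K$ by
$$P(Z_t<e^{-x})=e^{-z},\qquad K^2=T^2+zT.$$
Our aim is to bound $x$ in terms of $K$. We may assume $P(n_t<e^{-x})>0$. Then $z$ stays bounded as $\eta\to0$, and we can take $\eta\le1/K$.

Let $\langle\cdot\rangle'$ be the average conditioned on the event $Z_t<e^{-x}$. For a continuous martingale $M$ starting at zero and any $\lambda>0$, we have $\langle e^{-\lambda M-\lambda^2[M]/2}\rangle'\le e^z$. Jensen's inequality gives
$$\langle M\rangle'\ge-\tfrac12\lambda\langle[M]\rangle'-z/\lambda. \tag{4.1}$$

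We first show that, even on this event, $\ln(g+e^{-x})$ is on average at least $-CK$ over a viscous domain. Pass to the frame of the fluid trajectory $dX^0=-dW(X^0)$, $X^0_0=0$. The Itô–Wentzell formula turns (2.2) into
$$dg=\nabla\cdot[(\kappa+\mathcal K)\nabla g]\,d\tau+\nabla g\cdot dW',\qquad dW'(y)=dW(X^0+y)-dW(X^0).$$
The increment $dW'(y)$ has covariance $2\mathcal K(y)\,d\tau$. Therefore $\psi=\ln(g+e^{-x})$ satisfies
$$d\psi=\big\{\nabla\cdot[(\kappa+\mathcal K)\nabla\psi]+\kappa|\nabla\psi|^2\big\}\,d\tau+\nabla\psi\cdot dW'.$$

Following Nash [12], consider the Gaussian averages
$$H(\tau,\vartheta)=\int G_\vartheta\,\psi,\qquad I(\tau,\vartheta)=\int G_\vartheta\,|\nabla\psi|^2 .$$
Integrate by parts and use $|\mathcal Ky|\le|y|^3$, ${\rm tr}\,\mathcal K\le(d+2)y^2$ and the Cauchy–Schwarz inequality. At fixed $\vartheta$ we obtain
$$dH\ge\Big[\kappa I-\big(\kappa\sqrt{d/\vartheta}+C\sqrt\vartheta\,\big)\sqrt I\Big]d\tau+dM,\qquad d[M]\le C_1\vartheta I\,d\tau. \tag{4.2}$$
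In the same way,
$$|\partial_\vartheta H|\le\tfrac12\sqrt{d/\vartheta}\,\sqrt I. \tag{4.3}$$

Fix $\vartheta\in[1/K,1]$ and follow $H$ along $\vartheta_\tau=\min(\eta+2\kappa\tau,\vartheta)$. This width reaches $\vartheta$ before the time $T$. Apply (4.1) with $\lambda=\kappa/(C_1\vartheta)$, and combine the term $-\lambda[M]/2$ with the drift. While $\vartheta_\tau$ grows, the resulting integrand is at least
$$\kappa\Big(1-\frac{\vartheta_\tau}{2\vartheta}\Big)I-\big(2\kappa\sqrt{d/\vartheta_\tau}+C\sqrt{\vartheta_\tau}\,\big)\sqrt I\ \ge\ -\frac{\kappa d}{\vartheta_\tau}-C\Big(\frac\kappa\vartheta+\frac\vartheta\kappa\Big),$$
as one sees by minimizing over $I$. Afterwards it is at least $\kappa I/4-C(\kappa/\vartheta+\vartheta/\kappa)$.

The term $-\kappa d/\vartheta_\tau$ integrates to $-\frac d2\ln(\vartheta/\eta)$. The initial value is $H(0,\eta)\ge-\frac d2\ln(2\pi e\eta)$, so $\eta$ cancels. Since $1/\vartheta\le\vartheta K^2$, we find for $T\le\tau\le2T$
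$$\langle H(\tau,\vartheta)\rangle'\ge\frac1{8T}\int_T^\tau\langle I(\tau',\vartheta)\rangle'\,d\tau'-C\vartheta K^2. \tag{4.4}$$

In the other direction, (2.7) gives $H(2T,\vartheta)\le1+|N|$ with $\langle e^{\lambda|N|}\rangle\le2e^{\lambda^2\sigma^2T}$. Jensen's inequality and optimization in $\lambda$ give
$$\langle H(2T,\vartheta)\rangle'\le CK\le C\vartheta K^2.$$

Let a bar denote $\langle\cdot\rangle'$ followed by the time average over $[T,2T]$. From (4.4) at $\tau=2T$ we get $\bar I(\vartheta)\le C\vartheta K^2$. Then (4.3) gives $|\partial_\vartheta\bar H|\le CK$ on $[1/K,1]$. From (4.4) we also have $\bar H(1/K)\ge-CK$. Hence
$$\bar H(1)\ge-CK. \tag{4.5}$$

Next we use the smallness of $Z_t$. Put $l=\psi+x=\ln(1+e^xg)\ge0$. By (2.3) and (2.4), the process $\int l$ has drift $\kappa\int|\nabla l|^2$ and rate at most $\Sigma\int|\nabla l|^2$. On our event, $\int l_t\le e^xZ_t\le1$. Apply (4.1) on $[\tau,t]$ with $\lambda=\kappa/\Sigma$:
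$$\Big\langle\int l_\tau\Big\rangle'+\frac\kappa2\int_\tau^t\Big\langle\int|\nabla l|^2\Big\rangle'\,d\tau'\le1+2\Sigma zT\le CK^2 .$$
So the barred averages of $\int l$ and $\int|\nabla l|^2$ are both at most $CK^2$.

For $d\ge3$, Sobolev's inequality gives $\int G_1l\le C\|\nabla l\|_{L^2}$. Since $\int G_1l=x+H(\tau,1)$, we obtain $x+\bar H(1)\le CK$. With (4.5) this is $x\le CK$, that is,
$$z\ge cx^2/T-T.$$

For $d=2$, splitting the Fourier integral at $|k|=1/K$ gives
$$\int G_1l\le CK^{-2}\int l+C\sqrt{\ln2K}\,\|\nabla l\|_{L^2}.$$
Hence $x\le CK\sqrt{\ln2K}$, and so $z\ge cx^2/(T\ln2x)-T$.

Letting $\eta\to0$ and then $t\to\infty$ proves the upper bound in (1.8) and its two-dimensional version. The constants depend only on $d$ and $\sup E_p$.

### B. Formation of deep voids

We use (2.1) in the frame of $X^0$, with $Y=X-X^0$. Shift the field $-dW(X^0+y)$ by $\gamma w_1(y)\,dt$ during a time $t_1=N/\gamma$, where $N$ is an integer and $\gamma$ is large. This traps the backward trajectories. The action is $S\le C\gamma N$.

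After the shift, $\mathcal J$ equals $\exp[\gamma\int{\rm div}\,w_1(Y)\,dt]$ times a geometric Brownian motion of mean one. The properties of (3.7) give
$$\big\langle\mathcal J_{t_1}\mathbf 1_{\{\sup|Y|\le1\}}\big\rangle_w\le e^{-dN},\qquad\langle\mathcal J_{t_1}^2\rangle_w\le e^{CN}, \tag{4.6}$$
where the average includes $B$. It remains to bound the probability of escape in a given realization of the velocity.

Divide the time into $N$ windows of length $1/\gamma$, and use the variable $\tau=\gamma t\in[0,1]$ in each. Let $\Psi_\tau$ be the inverse of the relative flow without diffusion, started at the beginning of the window. It fixes the origin, and it is driven by the drift $w_1$ and a noise of amplitude $\gamma^{-1/2}$.

Without noise, $|\Psi_\tau(y)|\ge e^\tau|y|$ for $|y|\le r_0=e^{-2d}$. Smooth stochastic flows and their inverses depend continuously on the noise amplitude, in probability and locally in $C^2$ [11]. For large $\gamma$, a window therefore has the following properties with probability at least $e^{-1/2}$. On $|y|\le r_0$, the maps $\Psi_\tau$ are bounded in $C^2$ by a fixed constant, and
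$$|\Psi_\tau(y)|\ge|y|/2,\qquad|\Psi_1(y)|\ge2|y|.$$
The windows are independent. The event $\mathcal G$ that all of them have these properties thus satisfies $P_w(\mathcal G)\ge e^{-N/2}$.

Fix a velocity in $\mathcal G$. Within a window, $V=\Psi_\tau(Y)$ obeys
$$dV=\sqrt{2\kappa/\gamma}\,\nabla\Psi_\tau\,dB+(\kappa/\gamma)\Delta\Psi_\tau\,d\tau .$$
The $B$-probability that $V$ moves by $r_0/8$ before $|Y|$ reaches $r_0$ is at most $Ce^{-c\gamma/\kappa}$. Suppose that this does not happen and that $|Y|\le r_0/8$ at the start of the window. Then $|Y|\le r_0/2$ throughout, and $|Y|\le r_0/8$ at the end. By induction, the probability of escape is at most $CNe^{-c\gamma/\kappa}$.

Take $N\ge\max(3,{\rm Sc})$ and $\gamma=\Lambda\kappa N$ with $\Lambda$ large, so that $\gamma\ge\Lambda/2$. Then (4.6) and the Cauchy–Schwarz inequality give
$$\langle n_{t_1}\mathbf 1_{\mathcal G}\rangle_w\le e^{-dN}+\big(CNe^{CN-c\Lambda N}\big)^{1/2}\le2e^{-2N}.$$
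Consequently $P_w(n_{t_1}\le e^{-N})\ge e^{-N/2}-2e^{-N}\ge e^{-N}$. By (3.5),
$$P(n_{t_1}\le e^{-N})\ge e^{-2N-C\kappa N^2}\ge e^{-CN^2/{\rm Sc}}.$$
Given this event, the martingale limit satisfies $n<3e^{-N}$ with probability at least $2/3$. Choosing $N=\lceil x\rceil+2$ proves the lower bound in (1.8) for all $d\ge2$.

Integrating (1.8) against $e^{\beta x}$ gives the level at which the negative moments saturate. For $d\ge3$ and all $\beta$ above a constant independent of $\kappa$,
$$c\,\beta^2\,{\rm Sc}\le\ln\langle n^{-\beta}\rangle\le C\,\beta^2\,{\rm Sc}. \tag{4.7}$$
The power law of Ref. [2] can thus hold only as an intermediate asymptotics, for $\ln(1/n)$ at most of order ${\rm Sc}$.

In summary, any positive diffusivity stops the growth of every moment. Positive moments stop at a power of the Schmidt number, while high negative moments stop only at its exponential. These results concern a continuous passive concentration in a short-correlated flow. We have not determined the exact power of $\alpha$ at infinite Reynolds number, which lies between $d/2+d/a$ and $d/2+2d/a$, nor the exact logarithmic factor in the two-dimensional void tail.
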